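\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\C{{\bf C}}
\def\E{{\bf E}\,}
\def\I{{\rm I}}
\def\ii{{\rm i}}
\def\tr{{\rm Tr}}
\def\id{{\rm id}}
\def\ot{\otimes}
\def\dist{{\rm dist}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\pf{\noindent{\bf Proof:} }
\def\qed{\hfill QED\medskip}

\title{Mixtures of Quantum Channels with Small Choi Rank:\\ A Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every quantum channel on $M_d(\C)$ is a mixture of channels with Choi rank at most $d$. We show that for every smaller bound $k$, from $k=1$ to $k=d-1$, recognizing mixtures of channels with Choi rank at most $k$ is NP-hard. This proves a conjecture of Kotowski and Kotowski. The reductions are many-one and tolerate an inverse polynomial error in the diamond norm.

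For $k\le d^{1-\beta}$ the hard instances are unital, and the tolerated error depends only on $k$. In particular, it is NP-hard to approximate the distance from a unital channel to the mixed unitary channels within a certain absolute constant. The main tool is an extreme unital channel, whose linearly independent Kraus products force it to occupy the whole environment.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum channel is a completely positive, trace-preserving (CPT) map
$\Phi(\rho)=\sum_\alpha K_\alpha\rho K_\alpha^*$ on $M_d(\C)$. The least number of Kraus operators $K_\alpha$ is its Choi rank, which is also the least dimension of an environment that implements it. Classical randomness can reduce this dimension. The channels that need only a $k$-dimensional environment once randomness is free form the compact convex set
\[
\cC_k(d)={\rm conv}\{\Psi:\ \Psi\hbox{ is a CPT map on }M_d(\C)\hbox{ with Choi rank}\le k\}.
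\]

The two ends of this scale have been studied before. Choi \cite{Choi} showed that a channel with linearly independent Kraus operators is extreme if and only if the products $K_\alpha^*K_\beta$ are linearly independent. Hence $\cC_d(d)$ contains every channel. At the other end, $\cC_1(d)$ is the set of mixed unitary channels. Lee and Watrous \cite{LW} proved that membership in $\cC_1(d)$ is NP-hard, under Turing reductions and with inverse polynomial error. In their study of simulations with a small ancilla, Kotowski and Kotowski \cite{KK} conjectured that NP-hardness extends to the convex hull of channels of low Choi rank. A related result for partially specified real correlation matrices is due to E.-Nagy, Laurent and Varvitsiotis \cite{ELV}.

We prove the conjecture for every rank at which the problem is nontrivial. A channel is given by its Choi matrix, with entries in ${\bf Q}(\ii)$. We write
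\[
\dist_k(\Phi)=\min_{\Psi\in\cC_k(d)}\|\Phi-\Psi\|_\diamond ,
\]
where $\|\cdot\|_\diamond$ is the diamond norm. By a {\em rank function} we mean an integer function $k=k(d)$, computable in time polynomial in $d$, with $1\le k(d)<d$ for all $d\ge3$.

\begin{thm}\label{thm:all}
There is an absolute constant $c>0$ such that, for every rank function $k$, it is NP-hard under many-one reductions to distinguish channels $\Phi\in\cC_k(d)$ from channels with $\dist_k(\Phi)\ge c\,d^{-5}$.
\end{thm}

\begin{thm}\label{thm:unital}
There is an absolute constant $c>0$ with the following property. Let $\beta>0$, and let $k$ be a rank function with $k(d)\le d^{1-\beta}$ for all large $d$. Then it is NP-hard under many-one reductions to distinguish
\begin{itemize}
\item[\rm a)] mixtures of unital channels with Choi rank at most $k$, from
\item[\rm b)] unital channels with $\dist_k(\Phi)\ge c\,k^{-9}$.
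\end{itemize}
\end{thm}

For $k=1$, Theorem~\ref{thm:unital} strengthens \cite{LW} in two ways: the error is an absolute constant, and the reduction is many-one. A constant error is impossible when $k=d-o(d)$, as we show in Section~\ref{sect:rem}. We do not prove hardness for unital channels when $k$ is close to $d$.

Our approach comes from the work of Haagerup, Musat and Ruskai \cite{HMR}. They construct unital channels on $M_k(\C)$ whose $k^2$ Kraus products are linearly independent, and they use the entries of these products to read off the relations that any ancilla must satisfy. We use such a channel as a rigid component of a larger one. Independence forces its $k$ environment vectors to be an orthonormal basis. If $k-1$ of them are shared among many copies of the component, each copy can choose only a phase, and these phases encode a graph coloring.

A many-one reduction must write down the channel without knowing the coloring. We achieve this with the method of Ishai, Kushilevitz, Ostrovsky and Sahai \cite{IKOS}, which hides a witness in a simulated multiparty computation. The idea of using locally simulatable witnesses to obtain many-one hardness for a convex membership problem is taken from Broadbent and Grilo \cite{BG}.

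Section~\ref{sect:ext} describes the extreme channels we need and relates $\cC_k(d)$ to factorizability. Section~\ref{sect:signs} converts colorings into random sign vectors with computable moments. Section~\ref{sect:unital} gives the unital construction, and Section~\ref{sect:large} gives a second construction for large $k$. The theorems are deduced in Section~\ref{sect:end}.

\section{Extreme channels as rigid components}\label{sect:ext}

\subsection{Background}

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $e_{ab}=e_ae_b^*$ for matrix units. Inner products are linear in the second variable. The constants in $O(\cdot)$ are absolute.

Several families with independent products are given in \cite[Section 3]{HMR}. We need a quantitative bound, and this is easiest to obtain for an example of Ohno \cite{Ohno} that is recalled there.

\begin{lemma}\label{lm:ext}
For each $k\ge1$ there are $s\le k+2$ and $A_0,\dots,A_{k-1}\in M_s(\C)$ such that $\sum_aA_a^*A_a=\sum_aA_aA_a^*=\I$, each map $\rho\mapsto A_a\rho A_a^*$ has Choi matrix over ${\bf Q}(\ii)$, and
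\begin{equation}\label{cond}
\|(c_{ab})\|_2\le\kappa\,\Big\|\sum_{a,b}c_{ab}A_a^*A_b\Big\|_2\qquad\hbox{for all }(c_{ab})\in M_k(\C),
\end{equation}
where $1\le\kappa=O(k^2)$.
\end{lemma}

\pf For $k=1$ take $A_0=1$. For $k=2$ take
\[
A_0={\rm diag}\big(1,0,\tfrac35,\tfrac35\big),\qquad A_1={\rm diag}\big(0,1,\tfrac45,\tfrac{4\ii}5\big),
\]
whose four products are linearly independent. For $k\ge3$ let $s=k$, $p^2=\frac{k-2}{k-1}$, $q^2=\frac1{k-1}$, and
\[
A_0=p\,(\I-e_{00}),\qquad A_a=q\,(e_{0a}+e_{a0}),\quad 1\le a<k .
\]
These matrices are self-adjoint and their squares sum to $\I$. For distinct $a,b\ge1$, the matrix $X=\sum c_{ab}A_aA_b$ has entries
\begin{gather*}
X_{ab}=q^2c_{ab},\qquad X_{a0}=pq\,c_{0a},\qquad X_{0a}=pq\,c_{a0},\\
X_{aa}=q^2c_{aa}+p^2c_{00},\qquad X_{00}=q^2\sum_{a\ge1}c_{aa}.
\end{gather*}
Thus $(k-2)c_{00}=\sum_{a\ge1}X_{aa}-X_{00}$, so $|c_{00}|\le\sqrt3\,\|X\|_2$. Solving for the other coefficients gives \eqref{cond}. \qed

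The unital channel $\Theta_k(\rho)=\sum_aA_a\rho A_a^*$ is therefore extreme and has Choi rank $k$. Applying \eqref{cond} to $A_0^*\sum_ac_aA_a$ also gives
\begin{equation}\label{cond2}
\|(c_a)\|\le\kappa\,\Big\|\sum_ac_aA_a\Big\|_2 .
\end{equation}

\subsection{Connection with factorizability}

The following statement shows the rigidity in its simplest form. Recall from \cite{HM,HMR} that $\Phi$ has an exact factorization through $M_n(\C)\ot M_k(\C)$ if $\Phi(\rho)=(\id\ot\tr)\,{\bf W}(\rho\ot\frac1k\I){\bf W}^*$ for some unitary ${\bf W}$.

\begin{prop}\label{prop:fact}
Let $\Phi$ be a channel on $M_n(\C)$. Then $\Theta_k\ot\Phi\in\cC_k(sn)$ if and only if $\Phi$ is a mixture of channels with exact factorizations through $M_n(\C)\ot M_k(\C)$.
\end{prop}

\pf Suppose that $\Theta_k\ot\Phi$ is a mixture of channels with Choi rank at most $k$. Their Kraus operators lie in ${\rm span}\{A_a\}\ot M_n(\C)$. Each of them thus has a Stinespring isometry $V=\sum_aA_a\ot W_a$ with $W_a:\C^n\to\C^n\ot\C^k$. Now
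\[
\sum_{a,b}A_a^*A_b\ot W_a^*W_b=\I=\sum_aA_a^*A_a\ot\I ,
\]
so independence gives $W_a^*W_b=\delta_{ab}\I$. Hence ${\bf W}=\sum_aW_a\ot e_a^*$ is a square isometry, that is, a unitary. The maps $\sigma\mapsto A_a\sigma A_b^*$ are linearly independent, so the average of $(\id\ot\tr)W_a\rho W_a^*$ over the mixture is $\Phi(\rho)$ for every $a$. Averaging over $a$ gives the required factorizations.

Conversely, given ${\bf W}$, put $W_a={\bf W}(\I\ot ge_a)$ for a unitary $g\in M_k(\C)$. Then $\sum_aA_a\ot W_a$ is an isometry with a $k$-dimensional environment. Averaging its channel over Haar measure in $g$ gives the tensor product of $\Theta_k$ with the channel defined by ${\bf W}$. \qed

In Section~\ref{sect:unital} we add conditions that reduce the unitary freedom ${\bf W}$ to scalar phases.

\subsection{Test functionals}

For a linear map $\Lambda$ from $(M_d(\C),\|\cdot\|_2)$ to a Hilbert space, and a channel $\Psi$ with Kraus operators $K_\alpha$, let
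\[
Q_\Lambda(\Psi)=\sum_\alpha\|\Lambda(K_\alpha)\|^2 .
\]
This is the trace of $\Lambda^*\Lambda$ against the Choi matrix of $\Psi$, so it is affine in $\Psi$. If $\Lambda(K)$ depends on only $t$ columns of $K$, then
\begin{equation}\label{test}
|Q_\Lambda(\Psi)-Q_\Lambda(\Phi)|\le t\,\|\Lambda\|^2\,\|\Psi-\Phi\|_\diamond .
\end{equation}
Indeed, the corresponding corner of the difference of Choi matrices is the image under $(\Psi-\Phi)\ot\id$ of a positive operator of trace $t$.

\section{Sign vectors with computable moments}\label{sect:signs}

\subsection{Two results from complexity theory}

We reduce from the following problem, which Petrank \cite{Pet} showed to be NP-hard for some constant $\gamma>0$. Given a graph $G$, one must decide whether $G$ is 3-colorable or {\em $\gamma$-far} from it, meaning that every 3-coloring leaves at least a fraction $\gamma$ of the edges monochromatic.

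We also use one fixed instance of the theorem of Ben-Or, Goldwasser and Wigderson \cite{BGW,AL}. There are 17 parties, and party $p$ has an input $(a_p,b_p)\in{\bf Z}_3^2$. Let $F=1$ if $\sum_pa_p\ne\sum_pb_p$, and $F=0$ otherwise. The theorem gives a finite protocol, in which each party draws a random tape uniformly from a finite set and exchanges private messages with the others. The {\em view} of a party consists of its input, its tape and the messages it receives. The protocol has two properties.
\begin{itemize}
\item[(P1)] Every party outputs $F$, whatever the tapes are.
\item[(P2)] For a set $T$ of at most 8 parties, the joint law of their views is determined by their inputs and the value of $F$.
\end{itemize}

A view determines the messages that the party sends and its output. Call two views {\em compatible} if each records exactly the messages that the other sends to it. By induction on the rounds, 17 pairwise compatible views are the views of an actual run of the protocol, as observed in \cite{IKOS}.

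\subsection{The encoding}

\begin{lemma}\label{lm:signs}
From a graph $G$ one can compute in polynomial time
\begin{itemize}
\item an integer $m$ and rational numbers $\mu_{j_1j_2j_3j_4}$ for $0\le j_1,\dots,j_4<m$;
\item for each edge $e$, a set $I_e\ni0$ of $O(1)$ indices, and $O(1)$ linear forms in the variables $z_j$, $j\in I_e$, with integer coefficients of size $O(1)$,
\end{itemize}
such that the following hold.
\begin{itemize}
\item[\rm a)] If $G$ is 3-colorable, there is a random $z\in\{\pm1\}^m$ with $z_0=1$, on which all the forms vanish, such that $\E z_{j_1}z_{j_2}z_{j_3}z_{j_4}=\mu_{j_1j_2j_3j_4}$.
\item[\rm b)] Every $z\in\{\pm1\}^m$ with $z_0=1$ defines a 3-coloring in which an edge is properly colored whenever its forms vanish on $z$.
\end{itemize}
\end{lemma}

\pf Orient the edges arbitrarily. Let $\Omega_p$ be the finite set of views of party $p$ with output 1. We introduce three kinds of {\em slots}:
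\begin{itemize}
\item a slot $(v,p)$ for each vertex and party, with values in ${\bf Z}_3$;
\item a slot $(e,p)$ for each edge and party, with values in $\Omega_p$;
\item a slot $(e,p,q)$ for each edge and $p<q$, whose values are the compatible pairs in $\Omega_p\times\Omega_q$.
\end{itemize}
A value of $(e,p,q)$ determines values of $(e,p)$ and $(e,q)$. If $e=(u,v)$, a value of $(e,p)$ determines values of $(u,p)$ and $(v,p)$, namely the two components of the recorded input.

Besides the index 0, there is one index $j=(\sigma,\omega)$ for each slot $\sigma$ and value $\omega$. Put $y_j=\frac12(z_0-z_j)$. The equations of $e=(u,v)$ are
\[
\sum_\omega y_{\sigma,\omega}=z_0,\qquad\quad y_{\sigma',\omega'}=\sum_{\omega\mapsto\omega'}y_{\sigma,\omega}.
\]
The first is imposed for all slots $\sigma$ of $e$, $u$ and $v$. The second is imposed for each of the maps just described from a slot $\sigma$ of $e$ to a slot $\sigma'$. After multiplication by 2, these are the required forms.

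To prove (b), color $v$ by the sum of the values selected in its slots $(v,p)$. If some such slot does not select exactly one value, color $v$ arbitrarily. When the forms of $e=(u,v)$ vanish, its slots select 17 pairwise compatible views with output 1, whose inputs are the values selected at $u$ and $v$. By (P1), the colors of $u$ and $v$ differ.

To prove (a), fix a proper coloring. Independently for each vertex, fill its 17 slots with uniformly random elements of ${\bf Z}_3$ whose sum is its color. Run the protocol on every edge with independent tapes, and fill the remaining slots with the resulting views. The associated sign vector satisfies all the equations.

Any four signs involve a set $T$ of at most 8 parties, and a bounded number of edges and vertices. The values of the slots $(v,p)$ with $p\in T$ are independent and uniform. Given all the vertex slots, the runs on different edges are independent. By (P2), the law of the views of $T$ in each run depends only on the inputs of $T$, since $F=1$. We can compute this law by completing those inputs in any way that makes $F=1$.

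This procedure computes the fourth moments without using the coloring. We use it to define $\mu$ for every graph. \qed

Since $z_0=1$, the numbers $\mu$ also give the second moments.

For a graph that is not 3-colorable, $\mu$ need not have the positivity properties of moments. Each construction below therefore includes a {\em validity check}, which uses rational linear algebra and is passed by every 3-colorable graph. Graphs that fail it are dealt with in Section~\ref{sect:end}.

\section{Unital channels}\label{sect:unital}

\subsection{Construction}

Adjoin to each index $1\le j<m$ a partner $j'$, which gives $M=2m-1$ indices. Include in $I_e$ the partners of its nonzero elements. For a sign vector $z$ with $z_0=1$, define the unimodular numbers
\[
u_j=z_j,\qquad u_{j'}=\tfrac15(3z_j+4\ii z_0).
\]
Add to the forms of $e$ the {\em partner forms} $5u_{j'}-3u_j-4\ii u_0$. They will force a phase to be real. This device appears in \cite[Section 3]{MR}, where it is attributed to Regev, Slofstra and Vidick.

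Let $C\in M_M(\C)$ be the matrix obtained by evaluating $\E u_j\overline{u_l}$ with the numbers $\mu$. The validity check is that $C$ is positive semidefinite with unit diagonal, and that all the forms vanish on its range. Let $\Sigma_C$ denote Schur multiplication by $C$.

Assume that $d\ge(k+2)(2m-1)$, and let $P$ be the projection of $\C^d$ onto a coordinate subspace identified with $\C^s\ot\C^M$. With ${\rm Ad}_A(\rho)=A\rho A^*$, define
\begin{equation}\label{phi1}
\Phi=\Big({\rm Ad}_{A_0}\ot\Sigma_C+\sum_{a\ge1}{\rm Ad}_{A_a}\ot\id\Big)\circ{\rm Ad}_P+{\rm Ad}_{\I-P}.
\end{equation}
If the check is passed, $\Phi$ is a unital channel with Choi matrix over ${\bf Q}(\ii)$.

\begin{prop}\label{prop:unital}
If $G$ is 3-colorable, then $\Phi$ is a mixture of unital channels with Choi rank at most $k$. If $G$ is $\gamma$-far and passes the check, then $\dist_k(\Phi)\ge c_1k^{-9}$, where $c_1>0$ is an absolute constant.
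\end{prop}

For the first claim, let $z$ be as in Lemma~\ref{lm:signs}(a) and let $\varepsilon$ be an independent uniform sign. The $k$ operators
\[
\big(A_0\ot{\rm diag}(u)\big)\oplus\varepsilon\I,\qquad (A_a\ot\I)\oplus0\quad(1\le a<k)
\]
define a unital channel, whose average over $z$ and $\varepsilon$ is \eqref{phi1}. We now prove the second claim.

\subsection{Local tests}

For $K\in M_d(\C)$, let $K^{(j)}:\C^s\to\C^d$ be the restriction of $K$ to $\C^s\ot e_j$. Write
\[
K^{(j)}=\sum_ax_{j,a}(K)\,A_a\ot e_j+R_j(K),
\]
where $R_j(K)$ is orthogonal to all $A_a\ot e_j$. For an edge $e$, let $\Lambda_e(K)$ be the direct sum of
\begin{itemize}
\item the matrices $R_j(K)$ for $j\in I_e$;
\item the numbers $x_{j,a}(K)-x_{0,a}(K)$ for $j\in I_e$ and $a\ge1$;
\item the values of the forms of $e$, including the partner forms, on $(x_{j,0}(K))_j$.
\end{itemize}
Put $Q_e=Q_{\Lambda_e}$. The map $\Lambda_e$ depends on $O(s)$ columns, and $\|\Lambda_e\|=O(\kappa)$ by \eqref{cond2}.

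The channel \eqref{phi1} has Kraus operators $\I-P$, $A_a\ot\I$ for $a\ge1$, and $A_0\ot{\rm diag}(w)$ with $w$ in the range of $C$. All of them lie in the kernel of $\Lambda_e$, so
\begin{equation}\label{zero}
Q_e(\Phi)=0\qquad\hbox{for every edge }e.
\end{equation}

\subsection{Rigidity of the environment}

Let $\Psi$ be any channel with Kraus operators $K_1,\dots,K_k$, some of which may be zero. Define
\[
\xi_{j,a}=\big(x_{j,a}(K_\alpha)\big)_{\alpha=1}^k\in\C^k,\qquad w_j=\langle\xi_{0,0},\xi_{j,0}\rangle .
\]
Let $z_0=1$. For $1\le j<m$, let $z_j$ be the sign of ${\rm Re}\,w_j$, with ties broken arbitrarily. These signs depend on $\Psi$, but not on any choice of edge.

\begin{lemma}\label{lm:rigid}
There is an absolute $c_0>0$ such that, if $Q_e(\Psi)\le(c_0/\kappa)^2$, then the forms of $e$ from Lemma~\ref{lm:signs} vanish on $z$.
\end{lemma}

\pf Put $\delta=c_0/\kappa$ with $c_0$ small, and let $j\in I_e$. The isometry $\sum_\alpha K_\alpha^{(j)}\ot e_\alpha$ is within $\delta$ of $\sum_aA_a\ot e_j\ot\xi_{j,a}$ in Hilbert--Schmidt norm. Since $\I=\sum_aA_a^*A_a$, it follows that
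\[
\Big\|\sum_{a,b}\big(\langle\xi_{j,a},\xi_{j,b}\rangle-\delta_{ab}\big)A_a^*A_b\Big\|_2\le2\delta+\delta^2\le3\delta .
\]
Let $\Xi_j$ be the $k\times k$ matrix with columns $\xi_{j,a}$. By \eqref{cond},
\begin{equation}\label{gram}
\|\Xi_j^*\Xi_j-\I\|_2\le3c_0 .
\end{equation}
Because $\Xi_0$ is square, we also have $\|\Xi_0\Xi_0^*-\I\|_2\le3c_0$. This is where the bound on the Choi rank enters. Consequently,
\[
\xi_{j,0}=\sum_a\langle\xi_{0,a},\xi_{j,0}\rangle\,\xi_{0,a}+O(c_0).
\]
We have $\sum_{a\ge1}\|\xi_{j,a}-\xi_{0,a}\|^2\le\delta^2$. Together with \eqref{gram}, this shows that the vector of coefficients $\langle\xi_{0,a},\xi_{j,0}\rangle$, $a\ge1$, has norm $O(c_0)$. Thus $\xi_{j,0}=w_j\xi_{0,0}+O(c_0)$, and \eqref{gram} gives
\[
|w_j|=1+O(c_0),\qquad w_0=1+O(c_0).
\]

For each form $L$ of $e$ we have $\|L((\xi_{j,0})_j)\|\le\delta$, so $L(w)=O(c_0)$. The partner form gives $5w_{j'}=3w_j+4\ii+O(c_0)$. Taking squared moduli,
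\[
25=25+24\,{\rm Im}\,w_j+O(c_0).
\]
Hence $w_j=z_j+O(c_0)$ for all $j\in I_e$ with $j<m$. Each form $L$ from Lemma~\ref{lm:signs} therefore satisfies $L(z)=O(c_0)$. As $L(z)$ is an integer, it vanishes when $c_0$ is small enough. \qed

Suppose that $G$ is $\gamma$-far. By Lemmas~\ref{lm:signs}(b) and \ref{lm:rigid}, the average of $Q_e(\Psi)$ over the edges is at least $\gamma(c_0/\kappa)^2$. This average is affine in $\Psi$, so the bound holds throughout $\cC_k(d)$. Now \eqref{test} and \eqref{zero} give
\[
\gamma(c_0/\kappa)^2\le O(s\kappa^2)\,\dist_k(\Phi).
\]
Since $s\kappa^4=O(k^9)$, Proposition~\ref{prop:unital} follows. \qed

\section{Rank close to the dimension}\label{sect:large}

\subsection{Construction}

The preceding construction needs $d$ to be much larger than $k$. For large $k$ we start from another extreme channel. It sends a $(k+1)$-dimensional space to one fixed vector $f$, and has Kraus operators $fe_a^*$ with independent products $e_{ab}$. A channel of Choi rank $k$ must deviate from it on at least one input vector. We encode $z$ in that vector.

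Assume that $m\le k<d$. Index the basis of $\C^d$ from 0, and identify $\C^m$ with the first $m$ coordinates. Let $P$ now be the projection onto the first $k+1$ coordinates, and let $f=e_k$, so that $f\perp\C^m$. For a sign vector $z$, put $x=z/\sqrt m$. Define
\begin{equation}\label{phi2}
\Phi(\rho)=\tr\big((P-\E xx^*)\rho\big)\,ff^*+\E\,xx^*\rho\,xx^*+(\I-P)\rho(\I-P),
\end{equation}
where the expectations are evaluated with the numbers $\mu$.

Let $\cL\subset M_m(\C)\subset M_d(\C)$ be the space of matrices $Z=Z^T$ with constant diagonal such that all the forms of Lemma~\ref{lm:signs} vanish on the column $(Z_{j0})_j$. The middle term of \eqref{phi2} has Choi matrix $\Gamma=m^{-2}(\mu_{j_1j_2j_3j_4})$, regarded as an operator on $M_m(\C)$. The validity check is that $\Phi$ is a channel, and that $\Gamma$ is positive semidefinite with trace 1 and range in $\cL$.

\begin{prop}\label{prop:large}
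If $G$ is 3-colorable, then it passes the check and $\Phi\in\cC_k(d)$. If $G$ is not 3-colorable and passes the check, then $\dist_k(\Phi)\ge c_2/(m^4d)$, where $c_2>0$ is an absolute constant.
\end{prop}

For the first claim, take $z$ from Lemma~\ref{lm:signs}(a), so that $xx^*\in\cL$. Let $v_1,\dots,v_k$ be an orthonormal basis of $P\C^d\ominus\C x$, and let $\varepsilon,\varepsilon'$ be independent uniform signs. The $k$ operators
\[
fv_1^*+\varepsilon\,xx^*+\varepsilon'(\I-P),\qquad fv_2^*,\ \dots,\ fv_k^*
\]
define a channel, because the three summands of the first one have orthogonal ranges. Its average is \eqref{phi2}.

\subsection{Rank one matrices near $\cL$}

\begin{lemma}\label{lm:rankone}
There is an absolute $c_3>0$ such that, if $G$ is not 3-colorable, every rank one matrix $Y\in M_d(\C)$ is at Hilbert--Schmidt distance at least $\theta\|Y\|_2$ from $\cL$, where $\theta=c_3m^{-2}$.
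\end{lemma}

\pf Suppose that $\|Y\|_2=1$ and $\|Y-Z\|_2<\theta$ for some $Z\in\cL$, with $c_3$ small. Let $t$ be the common diagonal entry of $Z$ in $M_m(\C)$. The $2\times2$ minors of $Y$ vanish, and the entries of $Y$ and $Z$ are bounded by 1 and 2 respectively. Since $Z$ is symmetric,
\[
|Z_{jl}^2-t^2|\le6\theta\qquad(0\le j,l<m).
\]
As $\|Z\|_2\ge\frac12$, some entry has modulus at least $\frac1{2m}$, and hence $|t|\ge\frac1{3m}$.

The numbers $w_j=Z_{j0}/t$ thus satisfy $w_0=1$ and $|w_j^2-1|\le54c_3$. Each $w_j$ is within $54c_3$ of a sign $z_j$, and $z_0=1$. Every form $L$ vanishes on $w$, so the integer $L(z)$ is $O(c_3)$ and must be zero. Lemma~\ref{lm:signs}(b) now gives a proper coloring, which is a contradiction. \qed

To finish the proof of Proposition~\ref{prop:large}, let $\Lambda_0(K)=(\I-ff^*)KP$, and let $\Lambda_1(K)$ be the component of $\Lambda_0(K)$ orthogonal to $\cL$. Denote their test functionals by $Q_0$ and $Q_1$. Only the middle term of \eqref{phi2} contributes to them, so
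\[
Q_0(\Phi)=1,\qquad Q_1(\Phi)=0 .
\]

Let $\Psi$ have Kraus operators $K_1,\dots,K_k$. The $k$ equations $f^*K_\alpha v=0$ have a unit solution $v$ in the $(k+1)$-dimensional space $P\C^d$. This gives orthogonal decompositions
\[
\Lambda_0(K_\alpha)=K_\alpha vv^*+R_\alpha,\qquad R_\alpha=\Lambda_0(K_\alpha)(\I-vv^*).
\]
Since $\sum_\alpha\|K_\alpha v\|^2=1$, we have $\sum_\alpha\|R_\alpha\|_2^2=Q_0(\Psi)-1$. Apply Lemma~\ref{lm:rankone} to each nonzero $K_\alpha vv^*$ and use the triangle inequality. We obtain
$\theta\le\sqrt{Q_1(\Psi)}+\sqrt{Q_0(\Psi)-1}$, and therefore
\[
Q_0(\Psi)+Q_1(\Psi)\ge1+\tfrac12\theta^2 .
\]
This inequality is affine, so it holds throughout $\cC_k(d)$. Both $\Lambda_0$ and $\Lambda_1$ are contractions, and \eqref{test} gives $\dist_k(\Phi)\ge\theta^2/(4d)$. \qed

\section{The dichotomy}\label{sect:end}

\subsection{Proofs of the main theorems}

The unital channel $\Theta_3$ on $M_3(\C)$ is extreme and has Choi rank 3. It is therefore at a positive distance from $\cC_2(3)$, and we take $c$ below this distance. Then $\Theta_3$ is a negative instance in both theorems, for every rank function. A graph that fails the relevant validity check is not 3-colorable, and we map it to $\Theta_3$.

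For Theorem~\ref{thm:all}, compute $m$ from Lemma~\ref{lm:signs}, and put $d=4m^2$ and $k=k(d)$.
\begin{itemize}
\item If $k<m$, then $(k+2)(2m-1)\le d$, and we output \eqref{phi1}. Proposition~\ref{prop:unital} gives the gap $c_1k^{-9}\ge c_1d^{-5}$.
\item If $k\ge m$, we output \eqref{phi2}. Proposition~\ref{prop:large} gives the gap $c_2/(m^4d)\ge c_2d^{-5}$.
\end{itemize}

For Theorem~\ref{thm:unital}, choose $d\ge(6m)^{1/\beta}$, bounded by a polynomial in $m$ and large enough that $k(d)\le d^{1-\beta}$. Then $(k+2)(2m-1)\le6mk\le d$. We output \eqref{phi1} and apply Proposition~\ref{prop:unital}.

In each case the Choi matrix is computed in polynomial time. \qed

\subsection{Remarks}\label{sect:rem}

\subsubsection{The error must tend to zero when $k$ is close to $d$}

\begin{prop}
For $1\le k\le d$, every channel on $M_d(\C)$ satisfies
\[
\dist_k(\Phi)\le\sqrt{8(d-k)/d}.
\]
\end{prop}

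\pf By convexity we may assume that $\Phi$ is extreme. It then has a Stinespring isometry $V:\C^d\to\C^d\ot\C^d$. Let $\Pi$ project the environment onto a uniformly random set of $k$ coordinates. Write $\Pi V=V'|\Pi V|$, where $V'$ is an isometry into the range of $\Pi$. The channel of $V'$ has Choi rank at most $k$.

With $\Delta=V^*(\I-\Pi)V$, we have
\[
(V-V')^*(V-V')=\Delta+\big(\I-\sqrt{\I-\Delta}\big)^2\le2\Delta,\qquad \E\Delta=\frac{d-k}d\,\I .
\]
Let $\psi$ be a unit input vector, possibly entangled with a reference system. The trace norm of the difference between the two outputs is at most $2\|((V-V')\ot\I)\psi\|$. The expectation of this quantity is at most $\sqrt{8(d-k)/d}$. \qed

Thus the constant error that Theorem~\ref{thm:unital} gives for bounded $k$ cannot extend to $k=d-o(d)$. We have not tried to optimize the exponents in either theorem.

\subsubsection{Separability}

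The matrix $\Gamma$ of Section~\ref{sect:large} can be viewed as a state on $\C^m\ot\C^m$. It is separable when $G$ is 3-colorable. If $G$ is not 3-colorable and passes the check, the projection onto $\cL^\perp$ has expectation zero in $\Gamma$. By Lemma~\ref{lm:rankone}, its expectation in every separable state is at least $\theta^2$.

Mapping the graphs that fail the check to a fixed entangled state, we obtain a many-one reduction to separability testing with inverse polynomial error. The NP-hardness of that problem under Turing reductions is due to Gurvits \cite{Gur} and, with inverse polynomial error, to Gharibian \cite{Gha}.

\end{document}
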